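\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\newtheorem*{corol*}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fy}{\mathfrak y}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Strict Cohen--Macaulay wildness]{Strict Cohen--Macaulay wildness of
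threefolds and of Koszul varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which arithmetically Cohen--Macaulay (ACM) surfaces and
threefolds, and which Koszul ACM varieties of dimension at least two, are
strictly CM-wild. All of them are, apart from an explicit list of varieties
of minimal degree. Arbitrary singularities are allowed, and no Ulrich sheaf
on the variety is needed. For the varieties in the list, the simple ACM
sheaves are finite in number up to twist, or are governed by matrix pencils,
even though many of these varieties are CM-wild.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $k$. By an \emph{ACM variety} we mean an
integral non-degenerate closed subscheme $X\subset\PP^N$ whose homogeneous
coordinate ring $R$ is Cohen--Macaulay. We write $n$ for its dimension and
$d$ for its degree. The graded maximal Cohen--Macaulay (MCM) modules over $R$
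correspond to the ACM sheaves on $X$. The varieties with finitely many
indecomposable ones, up to twist, were listed by Eisenbud and Herzog
\cite{EHe}. Tame curves were classified by Drozd and Greuel \cite{DG}, and
Faenzi and Malaspina \cite{FM} proved that the two smooth quartic surface
scrolls are tame. Faenzi and Pons-Llopis \cite{FP} then showed that all other
ACM varieties, except quadrics of corank one, are CM-wild.

Wildness does not control endomorphisms, and a CM-wild variety may have very
few simple ACM sheaves. The stronger notion that does control them is the
following. Let $\Rep(K_w)$ be the category of finite-dimensional
representations of the Kronecker quiver with $w$ arrows. Then $X$ is
\emph{strictly CM-wild} if there is an exact, fully faithful, $k$-linear
functor from $\Rep(K_3)$ to the category of ACM sheaves on $X$. It is
\emph{strictly Ulrich wild} if the sheaves can be taken to be Ulrich.

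Large families of simple ACM bundles have been constructed one class of
varieties at a time, mostly from Ulrich bundles. Examples are cubic surfaces
\cite{CH}, Segre varieties \cite{CMP}, smooth rational normal scrolls
\cite{MR}, surfaces of almost minimal degree \cite{FP} and certain surfaces
of general type \cite{AC}. It is conjectured in \cite[Conjecture 1]{FP} that
every variety of dimension at least two which is not of minimal degree is
strictly Ulrich wild. For ACM varieties, the main theorem of \cite{FP} proves
this with both ``strictly'' and ``Ulrich'' removed. Varieties without any
Ulrich sheaf have since been found, see the survey \cite{An}. We are
concerned with the other half of the conjecture: which ACM varieties are
strictly CM-wild?

We answer this for surfaces, for threefolds, and for Koszul varieties of any
dimension $n\ge2$. Say that $X$ has property $(L_p)$ if $\Tor^R_i(k,k)$ is
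concentrated in degree $i$ for all $i\le p$. Property $(L_1)$ always holds.
Property $(L_2)$ says that the ideal of $X$ is generated by quadrics, and $X$
is \emph{Koszul} if $(L_p)$ holds for all $p$.

\begin{main}\label{main-strict}
Let $X$ be an ACM variety of dimension $n\ge2$ and degree $d$, not of minimal
degree. Assume $(L_{n-2})$, which is no condition if $n\le3$. Then $d\ge3$,
and there is an exact, fully faithful, $k$-linear functor from $\Rep(K_d)$ to
the category of locally free ACM sheaves on $X$. In particular $X$ is
strictly CM-wild.
\end{main}

Among Koszul ACM varieties are the rational homogeneous varieties, and their
Schubert varieties, in the embeddings given by ample line bundles
\cite{IM,Ra}.

The closest earlier result is in \cite{FP}. There, syzygies of Ulrich modules
on a linear section are shown to give a fully faithful functor into the
\emph{stable} category, where maps factoring through free modules are
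discarded. Syzygies are also used to prove wildness in \cite{DT}, and for
$n=2$ our bundles are kernel bundles of the kind used by Lazarsfeld
\cite{La}. We keep the syzygy construction of \cite{FP} and add two points.
First, when the resolution is linear up to the step before the syzygy is
taken, the functor is fully faithful without discarding any map. Second, we
form extensions of line bundles on a curve section inside $X$, rather than on
the curve. The normal directions then give at least $d$ independent
extensions, whatever the genus.

Varieties of minimal degree are Koszul, but they behave differently. Write
$S(a,b)$ for the smooth rational normal surface scroll of type $(a,b)$.

\begin{main}\label{main-minimal}
Let $X$ be a variety of minimal degree and dimension $n\ge2$, and assume
$\operatorname{char}k\ne2$.
\begin{enumerate}[(i)]
\item\label{finite} Up to twist, $X$ has finitely many simple ACM sheaves if
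it is one of the following: $\PP^n$; a quadric of odd rank; a quadric of even
rank and corank at most $1$; a cone over a rational normal curve; the
Veronese surface in $\PP^5$ or a cone over it; the scroll $S(1,2)$.
\item\label{tame} Let $X$ be $S(2,2)$, $S(1,3)$, or a quadric of even rank
and corank $2$. Then there is exactly one rank in which $X$ has infinitely
many simple ACM sheaves up to twist.
\item\label{wild} In all other cases $X$ is strictly CM-wild.
\end{enumerate}
The varieties in \eqref{finite} and \eqref{tame} are not strictly CM-wild.
\end{main}

For smooth $X$ this follows from known results \cite{AR,BEH,FM,MR}, so its
content lies in the cones. The two theorems give the following list in
dimension three.

\begin{corol*}
In characteristic different from $2$, an ACM threefold fails to be strictly
CM-wild if and only if it is $\PP^3$, a quadric, a cone over a rational
normal curve, or the cone over the Veronese surface.
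\end{corol*}

Our last result reaches many varieties of large dimension which are not cut
out by quadrics. An example is a smooth complete intersection, of dimension
at least $2$, of hypersurfaces of degrees at least $2$ in a Grassmannian
which is neither a projective space nor a quadric.

\begin{main}\label{main-sub}
Let $Y\subset\PP^N$ be a Koszul ACM variety, not of minimal degree. Let
$X\subset\PP^N$ be an ACM variety of dimension at least $2$ contained in $Y$,
whose coordinate ring has finite projective dimension over that of $Y$. Then
$X$ is strictly CM-wild.
\end{main}

We do not know whether $(L_{n-2})$ can be removed from Theorem
\ref{main-strict} when $n\ge4$, so the question remains open for the
varieties of dimension at least four not covered above. We also make no claim
about the stability of our simple bundles.

The paper is divided as follows. In \S\ref{sec-kronecker} we recall how
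Kronecker representations give extensions. In \S\ref{sec-syzygies} we study
the syzygy functor and prove Theorems \ref{main-strict} and \ref{main-sub}.
In \S\ref{sec-minimal} we prove Theorem \ref{main-minimal}.

\section{Kronecker quivers and simple sheaves}\label{sec-kronecker}

This section fixes the conventions and records one sufficient condition and
one necessary condition for strict wildness.

\subsection{Background}

All modules are graded and finitely generated. The degree $t$ part of $M$ is
$M_t$, and morphisms of modules have degree $0$. We use \cite{BH} for
standard facts on depth and canonical modules. The functor
$\Gamma_*(\cE)=\bigoplus_t H^0(X,\cE(t))$ is an equivalence from ACM sheaves
on $X$ to MCM modules over $R$. Its inverse is sheafification, which is
exact.

A sheaf, a graded module or a representation is called \emph{simple} if its
endomorphism algebra is $k$. We say \emph{irreducible} for an object of
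length one. An MCM module is \emph{Ulrich} if its reduction modulo a linear
system of parameters is concentrated in one degree. The variety $X$ has
\emph{minimal degree} if $d=N-n+1$.

An object $V$ of $\Rep(K_w)$ consists of vector spaces $V_1,V_2$ and linear
maps $m_1,\dots,m_w\colon V_1\to V_2$. Setting the extra maps equal to zero
embeds $\Rep(K_3)$ exactly and fully faithfully in $\Rep(K_w)$ for $w\ge3$.
For $w\le1$ there are finitely many indecomposable representations. For
$w=2$, Kronecker's classification of matrix pencils shows that the simple
representations are a family of dimension vector $(1,1)$ parametrized by
$\PP^1$, and one representation of each dimension vector $(s,s+1)$ or
$(s+1,s)$, $s\ge0$.

\subsection{Extensions of orthogonal simple objects}

The next lemma is standard; compare \cite[\S2]{FM} and \cite{FP}. We include
the proof because we apply it to torsion sheaves and to modules.

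\begin{lem}\label{kronecker}
Let $A$ and $B$ be simple objects of a $k$-linear abelian category with
$\Hom(A,B)=\Hom(B,A)=0$. Let $e_1,\dots,e_w\in\Ext^1(B,A)$ be linearly
independent. Then there is an exact, fully faithful, $k$-linear functor
$\Psi$ on $\Rep(K_w)$ such that $\Psi(V)$ is the extension
\[
0\to V_2\otimes A\to\Psi(V)\to V_1\otimes B\to0
\]
of class $\sum m_i\otimes e_i$. If the $e_i$ form a basis, every extension of
$B^b$ by $A^a$ is isomorphic to some $\Psi(V)$.
\end{lem}

\begin{proof}
Let $0\to A^w\to G\to B\to0$ have class $(e_1,\dots,e_w)$. Define $\Psi(V)$
as the push-out of $V_1\otimes G$ along the map
$V_1\otimes A^w\to V_2\otimes A$ given by the $m_i$. This is functorial. It
is exact because the two outer terms of the displayed sequence are exact in
$V$.

As $\Hom(A,B)=0$, a morphism $\Psi(V)\to\Psi(V')$ sends $V_2\otimes A$ to
$V'_2\otimes A$. So it induces linear maps $f_2\colon V_2\to V'_2$ and
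$f_1\colon V_1\to V'_1$. These determine it, as $\Hom(B,A)=0$. Compatibility
with the extension classes reads
$\sum f_2m_i\otimes e_i=\sum m'_if_1\otimes e_i$. By linear independence,
$(f_1,f_2)$ is a morphism of representations. Hence $\Psi$ is fully faithful.
The last assertion is clear.
\end{proof}

\subsection{An obstruction to strict wildness}

\begin{lem}\label{obstruction}
If $X$ is strictly CM-wild, there are infinitely many ranks in which $X$ has
infinitely many simple ACM sheaves up to twist.
\end{lem}

\begin{proof}
Take $V_1=V_2=k^s$ and $m_1=\id$. Let $m_2$ be diagonal with distinct
eigenvalues, and let $m_3$ permute the basis cyclically. These
representations are simple, and varying the eigenvalues gives infinitely many
isomorphism classes. Their images are pairwise non-isomorphic simple sheaves.
By exactness they all have Hilbert polynomial $sP$, for a fixed polynomial
$P$ of degree $n$. So none is a non-trivial twist of another, and their rank
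grows with $s$.
\end{proof}

\section{Syzygies of sheaves on a curve}\label{sec-syzygies}

Here we prove Theorems \ref{main-strict} and \ref{main-sub}. We first give
conditions under which taking syzygies does not change the spaces of
morphisms. Then we construct sheaves supported on a curve which meet these
conditions.

\subsection{A fully faithful syzygy functor}

Write $\Omega^iE$ for the $i$-th syzygy in the minimal $R$-free resolution of
a module $E$. Given $c\ge1$, let $\mathcal N_c$ be the full subcategory of
the modules $E$ such that:
\begin{enumerate}[(a)]
\item\label{linear} $\Tor^R_i(E,k)$ is concentrated in degree $i$ for
$0\le i\le c-1$;
\item\label{dual} $\Ext^i_R(E,R)=0$ for $i<c$, and $\Ext^c_R(E,R)_{1-c}=0$.
\end{enumerate}

\begin{prop}\label{ff}
The assignment $E\mapsto\Omega^cE$ is a fully faithful $k$-linear functor on
$\mathcal N_c$. It preserves short exact sequences with terms in
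$\mathcal N_c$.
\end{prop}

\begin{proof}
Let $E\in\mathcal N_c$ and set $Z_i=\Omega^iE$. For $0\le i\le c-1$ the
module $Z_i$ is generated in degree $i$, by \eqref{linear}. So its minimal
free cover is $F_i=(Z_i)_i\otimes R(-i)$, and we have
\begin{equation}\label{step}
0\to Z_{i+1}\to F_i\to Z_i\to0.
\end{equation}
This sequence is functorial in $Z_i$, and $F_i$ is an exact functor of $Z_i$.
Functoriality and exactness of $\Omega^c$ follow by induction and the snake
lemma.

Let $E'\in\mathcal N_c$, with associated modules $Z'_i$ and $F'_i$. It is
enough to show that
\begin{equation}\label{onestep}
\Hom_R(Z_i,Z'_i)_0\to\Hom_R(Z_{i+1},Z'_{i+1})_0
\end{equation}
is bijective for $0\le i\le c-1$. From \eqref{step} we get an exact sequence
\[
0\to\Hom_R(Z_i,F'_i)_0\to\Hom_R(F_i,F'_i)_0\to\Hom_R(Z_{i+1},F'_i)_0
\to\Ext^{i+1}_R(E,F'_i)_0 .
\]
The last term is a sum of copies of $\Ext_R^{i+1}(E,R)_{-i}$, so it vanishes
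by \eqref{dual}. The first term vanishes too. For $i=0$ this is because
$\Hom_R(E,R)=0$. For $i\ge1$ we use the exact sequence
\[
\Hom_R(F_{i-1},F'_i)_0\to\Hom_R(Z_i,F'_i)_0\to\Ext^i_R(E,F'_i)_0 .
\]
Here the left term is a sum of copies of $R_{-1}=0$, and the right term is
zero by \eqref{dual}.

Thus every morphism $Z_{i+1}\to Z'_{i+1}$ extends uniquely to a morphism
$F_i\to F'_i$, which in turn induces a morphism $Z_i\to Z'_i$. A morphism
$F_i\to F'_i$ is determined by its degree $i$ part, where $F_i$ and $F'_i$
agree with $Z_i$ and $Z'_i$. So this construction is inverse to
\eqref{onestep}.
\end{proof}

Note that \eqref{linear} puts no condition on the generators of $\Omega^cE$
itself. This is why threefolds need no hypothesis on their equations.

\subsection{Two line bundles on a curve section}\label{curve}

Let $X$ be an ACM variety of dimension $n\ge2$, not of minimal degree, and
put $c=n-1$. By Bertini's theorem, $c$ general linear forms cut out an
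integral curve $C\subset X$. They form a regular sequence on $R$, and we
denote the quotient ring by $\bar R$.

Let $(1,h_1,\dots,h_s)$ be the $h$-vector of $R$, so that $h_1=N-n\ge1$ and
$d=1+h_1+\dots+h_s$. The arithmetic genus of $C$ is
$g=\sum_{i\ge2}(i-1)h_i$. As $X$ is not of minimal degree, we get
\[
g\ge1,\qquad d\ge3 .
\]

\begin{lem}\label{AB}
There are line bundles $\cA$ and $\cB$ on $C$ such that:
\begin{enumerate}[(i)]
\item\label{acyclic} $\cA(-1)$ and $\cB(-1)$ have no cohomology;
\item\label{nomap} $\Hom_C(\cA,\cO_C(1))=\Hom_C(\cB,\cO_C(1))=0$;
\item\label{orth} $\cA$ and $\cB$ are simple and
$\Hom_X(\cA,\cB)=\Hom_X(\cB,\cA)=0$;
\item\label{ext} $\dim\Ext^1_X(\cB,\cA)\ge d$.
\end{enumerate}
\end{lem}

\begin{proof}
Start from a line bundle on $C$ with $h^1=0$. If it has sections, subtracting
a general smooth point lowers $h^0$ by one and keeps $h^1=0$. So some line
bundle of degree $g-1$ has no cohomology. By semicontinuity, such bundles
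form a non-empty open subset of $\Pic^{g-1}(C)$, which has dimension $g\ge1$.
Choose two non-isomorphic ones $\theta_1,\theta_2$, and set
$\cA=\theta_1(1)$ and $\cB=\theta_2(1)$. This gives \eqref{acyclic}.

On an integral curve, a non-trivial line bundle of degree at most $0$ has no
sections. The bundles $\theta_i^{-1}$ have degree $1-g\le0$, and they are
non-trivial because $H^0(\theta_i)=0$. This gives \eqref{nomap}. The same
remark applies to $\cL=\cA\otimes\cB^{-1}$ and to $\cL^{-1}$. Together with
$H^0(\cO_C)=k$, it gives \eqref{orth}.

The curve $C$ is regularly embedded in $X$, with normal bundle $\cO_C(1)^c$.
Hence $\mathcal Hom_X(\cB,\cA)=\cL$ and $\mathcal Ext^1_X(\cB,\cA)=\cL(1)^c$.
As $H^2(C,\cL)=0$, the local-to-global spectral sequence and Riemann--Roch
give
\[
\dim\Ext^1_X(\cB,\cA)=h^1(\cL)+c\,h^0(\cL(1))
\ge h^1(\cL)+h^0(\cL(1))\ge(g-1)+(d+1-g)=d. \qedhere
\]
\end{proof}

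Lemma \ref{kronecker} now provides an exact fully faithful functor $\Psi$
from $\Rep(K_d)$ to coherent sheaves on $X$. Its values are supported on $C$,
but in general they are not $\cO_C$-modules.

\begin{lem}\label{inN}
The functor $\Gamma_*\Psi$ is exact and fully faithful. For $V\ne0$, the
module $E=\Gamma_*\Psi(V)$ is Cohen--Macaulay of dimension $2$ and satisfies
\eqref{dual}. If $X$ has property $(L_p)$, then $\Tor^R_i(E,k)$ is
concentrated in degree $i$ for all $i\le p$.
\end{lem}

\begin{proof}
Put $\cE=\Psi(V)$ and choose linear forms $x,y$ with no common zero on $C$.
They define a finite morphism $\pi$ from the scheme-theoretic support of
$\cE$ to $\PP^1$. By Lemma \ref{AB}\eqref{acyclic}, the sheaf
$(\pi_*\cE)(-1)$ has no cohomology, so $\pi_*\cE\simeq\cO_{\PP^1}^m$ for some
$m$. Therefore $E$ is a free $k[x,y]$-module generated in degree $0$. In
particular it is Cohen--Macaulay of dimension $2$, and
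$E/(x,y)E\simeq k^m$ as an $R$-module.

We also get $H^0(\cE(t))=0$ for $t<0$ and $H^1(\cE(t))=0$ for $t\ge0$. So
$\Gamma_*\Psi$ is exact. It is fully faithful because $\cE$ is the
sheafification of $E=\Gamma_*(\cE)$.

Since $R$ is Cohen--Macaulay and $E$ has codimension $c$, we have
$\Ext^i_R(E,R)=0$ for $i<c$. The module $E$ is an extension of copies of
$A=\Gamma_*(\cA)$ and $B=\Gamma_*(\cB)$, so it suffices to check the rest of
\eqref{dual} for these two. Rees' lemma gives
$\Ext^c_R(A,R)\simeq\Hom_{\bar R}(A,\bar R)(c)$. Since $\bar R$ has positive
depth, Lemma \ref{AB}\eqref{nomap} yields
\[
\Ext^c_R(A,R)_{1-c}\simeq\Hom_{\bar R}(A,\bar R)_1
\subset\Hom_C(\cA,\cO_C(1))=0 .
\]
The same holds for $B$.

Finally, multiplication by a linear form is zero on $\Tor^R_i(-,k)$. As $x,y$
is a regular sequence on $E$, the long exact sequences of $\Tor$ give
injections of degree $0$
\[
\Tor^R_i(E,k)\hookrightarrow\Tor^R_i(E/xE,k)\hookrightarrow\Tor^R_i(k,k)^m .
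\]
The last assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{main-strict}}

Assume $(L_{n-2})$, that is $(L_{c-1})$. By Lemma \ref{inN}, the functor
$\Gamma_*\Psi$ takes values in $\mathcal N_c$. By Proposition \ref{ff}, the
functor
\begin{equation}\label{Phi}
\Phi=\Omega^c\circ\Gamma_*\circ\Psi
\end{equation}
is exact and fully faithful on $\Rep(K_d)$. The $c$-th syzygy of a module of
depth $2$ has depth at least $c+2=n+1$, so $\Phi(V)$ is MCM.

Locally on $X$, the sheaves $\cA$ and $\cB$ are resolved by Koszul complexes
of length $c$. Hence every stalk of $\Psi(V)$ has projective dimension at
most $c$. So the sheafification of $\Phi(V)$ is locally free, also at the
singular points of $X$. \qed

\begin{rmk}
Let $V$ have dimension vector $(s,s)$. Then $E=\Gamma_*\Psi(V)$ has
$\dim E_0=2sd$ and $\dim E_1=4sd$. So $\Phi(V)$ has rank $2sd$ if $n=2$. If
$n=3$, the module $E$ has $2sd(N-1)$ linear relations, and $\Phi(V)$ has rank
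$2sd(N-2)$. A general such $V$ is simple, and these simple representations
depend on $(d-2)s^2+1$ parameters.
\end{rmk}

\subsection{Proof of Theorem \ref{main-sub}}

Let $Q$ be the coordinate ring of $Y$ and write $R=Q/I$. Let $\Phi$ be the
functor \eqref{Phi} for $Y$, so now $c=\dim Y-1$. Since $Y$ is Koszul, Lemma
\ref{inN} shows that each $M=\Phi(V)$ has its generators in degree $c$ and
its relations in degree $c+1$.

We first check that $\Tor^Q_i(M,R)=0$ for $i>0$. If not, localize at a prime
$\mathfrak p$ which is minimal in the support of
$\bigoplus_{i>0}\Tor_i^Q(M,R)$. The minimal free resolution of
$R_{\mathfrak p}$ over $Q_{\mathfrak p}$ has length at most
$\operatorname{depth}Q_{\mathfrak p}=\operatorname{depth}M_{\mathfrak p}$.
Its tensor product with $M_{\mathfrak p}$ has homology of finite length in
positive degrees. By the acyclicity lemma of Peskine and Szpiro this homology
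vanishes, a contradiction.

So $V\mapsto\Phi(V)\otimes_QR$ is exact. By the Auslander--Buchsbaum formula,
$R$ has projective dimension $\dim Y-\dim X$ over $Q$. Hence $M/IM$ has a
resolution of this length by sums of twists of $M$, and the depth lemma shows
that it is MCM over $R$.

Let $M'=\Phi(V')$. Since $X$ is non-degenerate, $I$ vanishes in degrees at
most $1$. Thus $M'\to M'/IM'$ is bijective in degrees $c$ and $c+1$, which
are the degrees of the generators and relations of $M$. Therefore
\[
\Hom_Q(M,M')_0\simeq\Hom_Q(M,M'/IM')_0=\Hom_R(M/IM,M'/IM')_0 ,
\]
and the functor is fully faithful. \qed

\section{Simple ACM sheaves on varieties of minimal degree}
\label{sec-minimal}

From now on $\operatorname{char}k\ne2$. By the theorem of del Pezzo and
Bertini \cite{EHa}, a variety $X$ of minimal degree is a projective space, a
quadric, or a cone over a smooth variety $X_0$ of degree $d\ge3$ which is a
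rational normal scroll or the Veronese surface. The vertex may be empty, and
the scroll may be a curve. We prove Theorem \ref{main-minimal} by going
through these cases.

For a cone over $X_0$ we write $R=R_0[y_1,\dots,y_v]$, where $R_0$ is the
coordinate ring of $X_0$ and $v\ge0$. For an $R_0$-module $L$ we put
$L[y]=L\otimes_{R_0}R$. Flat base change gives
\begin{equation}\label{basechange}
\Ext^i_R(L[y],L'[y])_0=\bigoplus_{j\ge0}\Ext^i_{R_0}(L,L')_{-j}\otimes k[y]_j .
\end{equation}

\subsection{Cones over scrolls of dimension at least two}

Let $X_0=\PP(\bigoplus_{i=1}^m\cO_{\PP^1}(a_i))$, with $m\ge2$, all
$a_i\ge1$ and $d=\sum a_i\ge3$. Let $H$ be the hyperplane class and $F$ the
class of a fibre. As in \cite{MR}, we use the Ulrich line bundles
$\cO(H-F)$ and $\cO((d-1)F)$ on $X_0$.

\begin{prop}\label{scrolls}
The cone $X$ is strictly CM-wild unless $m=2$, $v=0$ and $d\le4$. The scroll
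$S(1,2)$ satisfies part \eqref{finite} of Theorem \ref{main-minimal}, and
$S(2,2)$ and $S(1,3)$ satisfy part \eqref{tame}.
\end{prop}

\begin{proof}
Let $A$ and $B$ be the $R_0$-modules of $\cO(H-F)$ and $\cO((d-1)F)$. For
$j\ge0$ the line bundles $\cO((1-j)H-dF)$ and $\cO(dF-(1+j)H)$ have no
sections, since $a_i<d$ for all $i$. By \eqref{basechange}, the modules
$A[y]$ and $B[y]$ are simple, with no non-zero morphism in either direction.

An ACM sheaf on $X_0$ has no $H^1$ in any twist, because $m\ge2$. So
extensions of ACM sheaves and of their modules correspond, and
$\Ext^1_{R_0}(B,A)_{-j}=H^1(X_0,\cO((1-j)H-dF))$. For $j=0$ this has
dimension $\sum(d-a_i-1)=(m-1)d-m$. For $j=1$ it has dimension $d-1$. Hence
\[
\dim\Ext^1_R(B[y],A[y])_0\ge(m-1)d-m+v(d-1),
\]
with equality if $v=0$. Using $d\ge\max(m,3)$, we see that the right-hand
side is at least $3$ unless $m=2$, $v=0$ and $d\le4$. Extensions of MCM
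modules are MCM, so Lemma \ref{kronecker} proves the first assertion.

The scroll $S(1,2)$ has finite CM type \cite{AR,EHe}. On $S(2,2)$ and
$S(1,3)$ we use the classification in \cite[\S3]{FM}: up to twist and with
finitely many exceptions, every indecomposable ACM bundle is an extension of
$\cO(3F)^b$ by $\cO(H-F)^a$. Here $\Ext^1_R(B,A)_0$ has dimension $2$. By
Lemma \ref{kronecker}, the simple bundles among these extensions correspond
to the simple representations of $K_2$. So there are infinitely many in rank
$2$, and finitely many in every other rank.
\end{proof}

\subsection{Quadrics}

Let $X$ be defined by a quadratic form $q\in P=k[x_0,\dots,x_N]$ of rank at
least $3$ and corank $v$. Let $q_0$ be its non-degenerate part. Following
Eisenbud \cite{Ei}, an MCM module $M$ over $R=P/(q)$ has a minimal resolution
$0\to F_1\xrightarrow{\varphi}F_0\to M\to0$ over $P$, and there is
$\psi\colon F_0(-2)\to F_1$ with $\varphi\psi=q$ and $\psi\varphi=q$.

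\begin{lem}\label{linearMF}
If $M$ is simple and not free, then up to twist $F_0$ is generated in degree
$0$ and $F_1$ in degree $1$.
\end{lem}

\begin{proof}
Take basis elements of $F_0$ and $F_1$, of degrees $a$ and $b$. The first
gives a map $R(-a)\to M$, which is injective because $M$ is torsion-free. The
row of $\psi$ corresponding to the second gives a map $M\to R(2-b)$. This map
is non-zero. Otherwise the row would be divisible by $q$, and $\psi\varphi=q$
would contradict the minimality of $\varphi$.

If $b-2\ge a$, we can join these two maps by an injection
$R(2-b)\to R(-a)$. This gives a non-zero endomorphism of $M$ which factors
through a free module. As $M$ is simple, it would be free. So $b\le a+1$ for
every choice of basis elements. On the other hand, each row and each column
of $\varphi$ has a non-zero entry, and such an entry has degree $b-a\ge1$. It
follows that all the $a$ are equal and that $b=a+1$.
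\end{proof}

\begin{prop}\label{quadrics}
Parts \eqref{finite}, \eqref{tame} and \eqref{wild} of Theorem
\ref{main-minimal} hold for quadrics.
\end{prop}

\begin{proof}
A pair $(\varphi,\psi)$ of linear matrices with $\varphi\psi=\psi\varphi=q$
is the same as a finite-dimensional $\Z/2$-graded module over the Clifford
algebra $\Cl(q)$. A morphism between the cokernels of two such matrices
$\varphi$ lifts uniquely to a pair of constant matrices. So taking the
cokernel of $\varphi$ is exact and fully faithful; this is the correspondence
of \cite{BEH}. By Lemma \ref{linearMF}, we have to find the graded
$\Cl(q)$-modules with only scalar endomorphisms. If such a module has length
at least $2$, no irreducible module can be both a quotient and a submodule of
it.

The algebra $\Cl(q)$ is the graded tensor product of $\Cl(q_0)$ and the
exterior algebra $\Lambda=\Lambda(k^v)$. Suppose the rank is odd. As $\Cl(q)$
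contains an odd unit, its graded modules are equivalent to the modules over
its even part. Modulo a nilpotent ideal, this is the even part of $\Cl(q_0)$,
which is a matrix algebra. So there is just one irreducible module, and it is
the only simple one.

Suppose the rank is even. Then $\Cl(q_0)$ is the endomorphism algebra of a
$\Z/2$-graded vector space. So graded $\Cl(q)$-modules are equivalent to
$\Z/2$-graded $\Lambda$-modules $W=W_0\oplus W_1$, and the rank of the
associated sheaf is proportional to $\dim W$. The modules with
$\Lambda^1W_1=0$ form a copy of $\Rep(K_v)$. Hence $X$ is strictly CM-wild
for $v\ge3$.

Let $v\le2$, and let $W$ be simple of dimension at least $2$. By the remark
above, up to exchanging parities, $W$ is generated by $W_0$ and its socle
lies in $W_1$. Since $\Lambda^3=0$, we have $W_1=\Lambda^1W_0$. Moreover
$\Lambda^1W_1=\Lambda^2W_0$ lies both in the socle and in $W_0$, so it is
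zero. Thus the simple modules are the simple representations of $K_v$, in one
of two orientations. The proposition follows from the lists recalled in
\S\ref{sec-kronecker}.
\end{proof}

\begin{rmk}
The sheaves obtained from $\Rep(K_v)$ are Ulrich. They are not extended from
the base of the cone unless all the arrows act by zero. So the description of
Ulrich sheaves on quadric cones in the introduction of \cite{FP} omits those
whose matrices involve the variables of the vertex. This does not affect the
main theorem of that paper.
\end{rmk}

\subsection{Cones over rational normal curves and over the Veronese surface}

Let $X_0$ be $\PP^1$ embedded by $\cO_{\PP^1}(d)$, or $\PP^2$ embedded by
$\cO_{\PP^2}(2)$. In the first case, the indecomposable MCM $R_0$-modules are
those of the bundles $\cO_{\PP^1}(j)$, $j\in\Z$. In the second case they are
those of $\cO_{\PP^2}(j)$ and $T_{\PP^2}(2j)$, $j\in\Z$; see \cite{AR,EHe}.
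Write $\mu(L)$ for the slope of the bundle associated with such a module $L$.
These modules are simple and have pairwise distinct slopes. The Euler
sequence shows that
\begin{equation}\label{order}
\Hom_{R_0}(L,L')_0\ne0\iff\mu(L)\le\mu(L').
\end{equation}

Each of these modules is generated in a single degree. Those generated in
degree $0$ come from $\cO_{\PP^1},\dots,\cO_{\PP^1}(d-1)$, respectively from
$\cO_{\PP^2},\cO_{\PP^2}(1),T_{\PP^2}$. Let $U$ be the last module in the
list. It has the largest slope in the list, and it is the only Ulrich module
there.

\subsubsection{Extensions of negative degree}

\begin{lem}\label{negative}
Let $L$ and $L'$ be indecomposable MCM $R_0$-modules with
$\mu(L')\le\mu(L)$.
\begin{enumerate}[(i)]
\item\label{neg1} If $\Ext^1_{R_0}(L,L')_{-j}\ne0$ for some $j\ge1$, then
$j=1$ and $L\simeq L'$ is a twist of $U$.
\item\label{neg2} Set $W=\Ext^1_{R_0}(U,U)_{-1}$. The Yoneda product
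$W\otimes W\to\Ext^2_{R_0}(U,U)_{-2}$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Twisting both modules, we may assume that $L$ is generated in degree $0$.
Modulo a linear system of parameters, $R_0$ lives in degrees $0$ and $1$. The
sequence $0\to\Omega^1L\to L_0\otimes R_0\to L\to0$ stays exact after this
reduction, since $L$ is MCM. So the reduction of the MCM module $\Omega^1L$
lives in degree $1$. Hence $\Omega^1L\simeq U(-1)^t$ for some $t\ge0$.

It follows that $\Ext^1_{R_0}(L,L')_{-j}$ is a quotient of
$\Hom_{R_0}(U,L'(1-j))_0^t$. If it is non-zero, \eqref{order} gives
\[
\mu(U)\le\mu(L'(1-j))\le\mu(L')\le\mu(L)\le\mu(U).
\]
So equality holds throughout, which proves \eqref{neg1}.

Write $\Omega^1U=G\otimes U(-1)$ for a vector space $G$, so that
$\Omega^iU=G^{\otimes i}\otimes U(-i)$. The $(i-1)$-st free module in the
resolution of $U$ is generated in degree $i-1$, so it has no non-zero
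morphism to $U(-i)$. Therefore
\[
\Ext^i_{R_0}(U,U)_{-i}=\Hom_{R_0}(\Omega^iU,U(-i))_0=(G^*)^{\otimes i}.
\]
The class $\alpha\in G^*$ is represented by
$\alpha\otimes\id\colon G\otimes U(-1)\to U(-1)$, and this map lifts to
$\alpha\otimes\id$ on the resolutions. So the Yoneda product is the tensor
product, up to sign. This proves \eqref{neg2}.
\end{proof}

\subsubsection{Lifting a summand to the cone}

Let $M\ne0$ be an MCM module over $R=R_0[y_1,\dots,y_v]$. Put
$\fy=(y_1,\dots,y_v)$ and $\bar M=M/\fy M$. The $y_i$ form a regular sequence
on $M$. So $\bar M$ is MCM over $R_0$, the module $M$ is free over $k[y]$,
and $\fy^jM/\fy^{j+1}M\simeq\bar M(-j)\otimes k[y]_j$.

\begin{lem}\label{lift}
Let $L$ be the indecomposable summand of $\bar M$ of largest slope. Then
there is a morphism $L[y]\to M$ whose reduction modulo $\fy$ is a split
injection.
\end{lem}

\begin{proof}
Write $\bar M=L^a\oplus M'$, where all indecomposable summands of $M'$ have
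slope less than $\mu(L)$. Let
\[
\xi\in\Ext^1_{R_0}(\bar M,\bar M)_{-1}\otimes k[y]_1
\]
be the class of $M/\fy^2M$, viewed as an extension of $R_0$-modules. For
$p\in k^v$, denote by $\xi(p)$ its value at $p$. The substitution
$y_i\mapsto p_i\tau$ gives the module $M\otimes_{k[y]}k[\tau]/(\tau^3)$. Its
$\tau$-adic filtration has quotients $\bar M$, $\bar M(-1)$, $\bar M(-2)$,
and both successive extension classes equal $\xi(p)$. The existence of such a
module forces $\xi(p)^2=0$.

By Lemma \ref{negative}\eqref{neg1}, the class $\xi(p)$ has no component from
$L^a$ to $M'$. So its component $\eta(p)$ from $L^a$ to $L^a$ satisfies
$\eta(p)^2=0$. For $u\in k^a$, let $\iota_u\colon L\to L^a\subset\bar M$ be
the corresponding map. We claim that $\xi\circ\iota_u=0$ for some $u\ne0$.

If $L$ is not a twist of $U$, then $\eta=0$ and any $u$ will do. Otherwise
write $\eta(p)=\sum w_i\otimes T_i(p)$, where the $w_i$ form a basis of $W$
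and the matrices $T_i(p)\in\End(k^a)$ are linear in $p$. By Lemma
\ref{negative}\eqref{neg2},
\[
T_i(p)T_j(p)=0\qquad\text{for all $i$, $j$ and $p$.}
\]
So a product $T_{i_1}(p_1)\cdots T_{i_r}(p_r)$ is a multilinear function of
$p_1,\dots,p_r$ which vanishes when two consecutive arguments agree. It is
therefore alternating, and it is zero for $r>v$. Hence the $T_i(p)$ generate
a nilpotent algebra, and they have a common non-zero kernel vector $u$. This
proves the claim.

The claim says that $\iota_u$ lifts to an $R_0$-linear map $L\to M/\fy^2M$.
For $j\ge2$, the obstruction to lifting from $M/\fy^jM$ to $M/\fy^{j+1}M$
lies in $\Ext^1_{R_0}(L,\bar M)_{-j}\otimes k[y]_j$. This space is zero by
Lemma \ref{negative}\eqref{neg1}. For $j\gg0$, the map $M\to M/\fy^jM$ is
bijective in the degrees of the generators and relations of $L$. So $\iota_u$
lifts to a map $L\to M$, which we extend $R$-linearly.
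\end{proof}

\begin{prop}\label{cones}
Every simple MCM module over $R$ is of the form $L[y]$, where $L$ is an
indecomposable MCM module over $R_0$.
\end{prop}

\begin{proof}
Let $M$ be simple. Let $L$ and $L'$ be the indecomposable summands of
$\bar M$ of largest and of smallest slope. Lemma \ref{lift} gives a morphism
$\iota\colon L[y]\to M$ whose reduction is a split injection.

Let $\omega_0$ be the canonical module of $R_0$. The duality
$\Hom_R(-,\omega_0[y])$ on MCM modules reduces modulo $\fy$ to
$\Hom_{R_0}(-,\omega_0)$, and the latter reverses the order of slopes. We
apply Lemma \ref{lift} to the dual of $M$ and dualize back. This gives a
morphism $\rho\colon M\to L'[y]$ whose reduction is a split surjection.

By \eqref{order}, there is a non-zero morphism $f\colon L'\to L$. The
endomorphism $\iota\circ f[y]\circ\rho$ of $M$ is non-zero modulo $\fy$. As
$M$ is simple, it is invertible, so $M$ is a direct summand of $L[y]$. By
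\eqref{basechange} and \eqref{order}, the module $L[y]$ is simple. Hence
$M\simeq L[y]$.
\end{proof}

\subsection{Proof of Theorem \ref{main-minimal}}

On $\PP^n$ every MCM module is free. Quadrics are treated in Proposition
\ref{quadrics}. Scrolls of dimension at least two and their cones are treated
in Proposition \ref{scrolls}. For the remaining varieties, Proposition
\ref{cones} shows that there are finitely many simple ACM sheaves up to
twist. This proves \eqref{finite}, \eqref{tame} and \eqref{wild}. The last
assertion follows from Lemma \ref{obstruction}. \qed

\medskip

The corollary in the introduction follows from Theorems \ref{main-strict} and
\ref{main-minimal}, since an integral quadric threefold of even rank has
corank $1$.

\end{document}
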